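# Large deviations for the shape of Young diagrams associated with random words over arbitrary alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the RSK Young diagram of a word of $n$ independent, identically distributed letters. We determine the probability that its first $r$ rows exceed prescribed lengths, up to a factor polynomial in $n$. The estimate is uniform in the alphabet size $m$, the letter distribution and the prescribed lengths. For uniform letters we also find the left deviations. As a consequence, the two large deviation results of Houdré and Ma, proved for $m=o(n^{1/4})$ and $m=o(n^{1/6})$, hold if and only if $m=o(\sqrt n)$. We identify the speeds and rate functions for all larger alphabets.

## 1. Introduction and results

Draw $n$ independent letters from $\{1<\dots<m\}$, the letter $i$ having probability $p_i>0$. Let $R_1\ge R_2\ge\cdots$ be the row lengths of the diagram attached to this word by the Robinson–Schensted–Knuth (RSK) correspondence. Then $R_1$ is the maximal length of a weakly increasing subsequence, and
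$$\mathbb P_n(R=\lambda)=f^\lambda s_\lambda(p),\qquad |\lambda|=n, \tag{1.1}$$
where $f^\lambda$ counts standard tableaux and $s_\lambda$ is the Schur polynomial. We refer to [Fu] for the combinatorics. As (1.1) is symmetric in $p$, we assume $p_1\ge\dots\ge p_m$.

For uniform letters, set $\xi_j=(R_j-n/m)/\sqrt n$ and $\mathcal L^r=\{x\in\mathbb R^r:x_1\ge\dots\ge x_r\}$. Given a function $I$, let $I^{(r)}(x)=\sum_jI(x_j)$ if $x_r\ge2$, and $I^{(r)}(x)=\infty$ otherwise. Houdré and Ma [HM, Theorems 1.1 and 1.2] proved the following as $m,n\to\infty$.

- If $m=o(n^{1/4})$, then $(\xi_1,\dots,\xi_r)$ satisfies a large deviation principle (LDP) on $\mathcal L^r$ with speed $m$ and rate function $I_0^{(r)}$, where $I_0(x)=\int_2^x\sqrt{z^2-4}\,dz$.
- If $m=o(n^{1/6})$, $x\in\mathcal L^r$ and $x_r\le2$, then $m^{-2}\log\mathbb P_n(\xi_j\le x_j,\ j\le r)\to-K(x_r)$. Here $K$ is the left rate function of the largest eigenvalue of the traceless GUE.

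The growth conditions come from a Brownian approximation, and [HM, Remark 1.1] suggests that $m=o(\sqrt n)$ should suffice. For non-uniform letters, [HM] treats only the top row, under a strong smallness condition on the second highest probability.

Several other regimes have been studied. For fixed $m$, Keyl and Werner [KW] give an LDP with speed $n$. For permutations, the rates of the top row are in [Se, DZ]. When $m$ is of order $\sqrt n$, tail bounds without sharp constants are in [Mk]. In that regime the Poissonized uniform model is a discrete Coulomb gas [Jo], and [DD] gives an LDP for the rightmost particle of such gases. For corner growth with inhomogeneous exponential weights, the right rate function of the passage time is found in [EJ].

Our main result requires no asymptotic regime. For $\theta>0$ and $t=(t_1,\dots,t_r)$, let
$$\Psi(\theta,t)=\sum_{j=1}^r\int_{p_j}^\infty\Big(t_j-\theta z-\sum_{i=j}^m\frac{p_i}{z-p_i}\Big)_+\frac{dz}z,$$
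$$H(\theta)=\theta-n+n\log\frac n\theta,\qquad \mathcal I(t)=\sup_{\theta>0}\{\Psi(\theta,t)-H(\theta)\}.$$
Throughout, $C$ denotes an absolute constant whose value may change.

**Theorem 1.1.** *For all $n$, $m$, $p$, all $r\le m$, and all integers $t_1\ge\dots\ge t_r\ge1$ with sum at most $n$,*
$$(n+2)^{-Cr^4}e^{-\mathcal I(t)}\le\mathbb P_n(R_1\ge t_1,\dots,R_r\ge t_r)\le e\sqrt n\;e^{-\mathcal I(t)}. \tag{1.2}$$
*This probability is also at most $2e^{-\Psi(n,t)}$. If $p_1+\dots+p_r\le1/2$ and $D:=\sum_j(t_j-np_j)_+\le n/4$, then*
$$0\le\mathcal I(t)-\Psi(n,t)\le2D^2/n. \tag{1.3}$$

**Remark 1.1.** The logarithm of the probability is thus asymptotic to $-\mathcal I(t)$ whenever $\mathcal I(t)/(r^4\log n)\to\infty$. This allows moderate deviations, deviations of order $n$, and a growing number of rows.

We turn to left deviations, which we treat for uniform letters only. For $\kappa>0$ and $0<\sigma\le\sigma_*=(1+\kappa)^{-1/2}$, put
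$$y=\frac{\kappa\sigma}{1+\sigma},\qquad \nu(\sigma)=\kappa(1-\sigma)-\sigma y^2,\qquad \tau(\sigma)=\frac{(1-\sigma)^2(1+y)}\sigma. \tag{1.4}$$
Both $\nu$ and $\tau$ are strictly decreasing, $\nu(0+)=\kappa$, and both equal $\tau_*=(\sqrt{1+\kappa}-1)^2$ at $\sigma_*$. Moreover,
$$\tau-\nu=(1-\sigma-\sigma y)^2/\sigma>0\qquad\text{for }\sigma<\sigma_*. \tag{1.5}$$
For $\tau_*\le\nu_0<\kappa$, integrate along the curve (1.4) to define
$$\mathcal K(\kappa,\nu_0)=\int_{\tau_*}^{\nu_0}\log\frac\tau\nu\,d\nu .$$

**Theorem 1.2.** *In the uniform case, for $2\le m\le n$ and every integer $k$ with $n/m<k\le n/m+2\sqrt n$,*
$$\big|\log\mathbb P_n(R_1\le k)+m^2\,\mathcal K(k/m,\,n/m^2)\big|\le Cm\log n .$$

For $0\le c<\infty$, let
$$I_c(x)=\max(1,c)\int_0^\infty\frac{(x-u-1/u)_+}{1+cu}\,du,\qquad I_\infty(x)=\int_0^\infty(x-u-1/u)_+\frac{du}u .$$
For $c=0$ and $x\ge2$, this agrees with the earlier $I_0$. For $0<x<2$ and $0<c<\infty$, let
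$$K_c(x)=\max(1,c^2)\,\mathcal K(c^{-2}+x/c,\ c^{-2}),$$
$$K_0(x)=-\log v-\frac14-\frac{v^2}2+\frac{5v^4}4-\frac{v^6}2,\qquad\text{where } v+v^3=x,$$
$$K_\infty(x)=\frac{x^2}4-1+2\log\frac x2+\Big(2+\frac{x^2}2\Big)\log\frac{4+x^2}{2x^2}.$$

**Corollary 1.1.** *In the uniform case, let $m,n\to\infty$ with $m/\sqrt n\to c\in[0,\infty]$. Let $b=\min(m,\sqrt n)$ and fix $r$.*

*(i) The vector $(\xi_1,\dots,\xi_r)$ satisfies an LDP on $\mathcal L^r$ with speed $b$ and good rate function $I_c^{(r)}$.*

*(ii) For $x\in\mathcal L^r$ with $0<x_r<2$,*
$$b^{-2}\log\mathbb P_n(\xi_1\le x_1,\dots,\xi_r\le x_r)\to-K_c(x_r).$$
*Moreover, $K_0=K$ on $(0,2)$.*

**Remark 1.2.** The case $c=0$ confirms the prediction of [HM]. The condition $m=o(\sqrt n)$ is also necessary for each of the two results. For $0<c<\infty$, we have $I_c/\max(1,c)<I_0$ on $(2,\infty)$, and $K_c(0+)<\infty=K_0(0+)$. For $c=\infty$ the speeds change, and the rates are those found for permutations in [Se, DZ].

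For non-uniform letters, Theorem 1.1 tells us when the GUE rate persists.

**Corollary 1.2.** *Let $p$ depend on $n$, and let $k$ be the multiplicity of $p_1$. Assume that $k\to\infty$ and $k=o(np_1)$. If*
$$\delta_n:=\frac1{\sqrt{nkp_1}}\sum_{i>k}\frac{p_i}{p_1-p_i+\sqrt{kp_1/n}}\longrightarrow0, \tag{1.6}$$
*then, for each $r$, $\big((R_j-np_1)/\sqrt{nkp_1}\big)_{j\le r}$ satisfies an LDP with speed $k$ and good rate function $I_0^{(r)}$. When $k/\log n\to\infty$, condition (1.6) is also necessary.*

**Remark 1.3.** Theorem 1.3 of [HM] states this LDP for $r=1$, assuming $k^3=o(np_1)$ and $np_{k+1}^2/(kp_1)=o(e^{-k^\alpha})$ for some $\alpha>1$. These hypotheses do not control the cumulative effect of rare letters, so a condition such as (1.6) is needed there too. For example, they hold for $k=\lfloor\log n\rfloor$ and $p_1=n^{-2/3}$, with the remaining mass spread equally over $\lceil e^n\rceil$ letters. Breaking ties at random shows that $R_1\ge(2-o(1))\sqrt n$ with probability tending to one. Yet $np_1+x\sqrt{nkp_1}\sim n^{1/3}$ for every fixed $x$.

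The proofs use several known ideas. Lattice operations on tableaux yield inequalities for Schur functions, as in [LP]. Inequality (2.4) is of the van den Berg–Kesten type used for line ensembles in [GH, GHZ]. The one-row upper bound (2.6) is a version of the identity of Rains [Ra], as exploited in [EJS]. Theorem 1.2 starts from an identity of Tracy and Widom [TW], and its Coulomb gas with a wall was studied in [KP]. The main new steps are the lower bounds (2.5) and (2.7), and a de-Poissonization that loses only a polynomial factor.

## 2. Proof of Theorem 1.1

Let $\Delta(u)=\prod_{i<j}(u_i-u_j)$. For $\lambda$ with at most $m$ rows,
$$d_\lambda:=\frac{f^\lambda}{|\lambda|!}=\frac{\Delta(\ell)}{\prod_i\ell_i!},\qquad \ell_i=\lambda_i+m-i. \tag{2.1}$$
For $a\in(0,\infty)^m$, write $|a|=\sum a_i$ and $a^{(j)}=(a_j,\dots,a_m)$. Consider the word in which the letters $i$ occur at the times of independent Poisson processes of intensities $a_i$ on $[0,1]$. Its diagram has law
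$$\mathbf P_a(\lambda)=e^{-|a|}d_\lambda s_\lambda(a).$$
Thus $\mathbf P_{\theta p}=\sum_N\pi_\theta(N)\mathbb P_N$, where $\pi_\theta(N)=e^{-\theta}\theta^N/N!$.

Diagrams are ordered by inclusion, and monotonicity is meant in the weak sense. Appending a letter adds a box, so $\mathbb P_N$ is stochastically increasing in $N$. We write $(k,\mu)$ for the diagram with top row $k$ and remaining rows $\mu$, and give it weight zero if $\mu_1>k$.

Encode a semistandard tableau $T$ by the numbers $T_i^l$ of entries at most $l$ in row $i$. Order tableaux coordinatewise, and write $a^T$ for the monomial of $T$.

**Lemma 2.1.** *(i) The tableau of shape $\mu$ drawn with probability $a^T/s_\mu(a)$ is stochastically increasing in $\mu$.*

*(ii) Under $\mathbf P_a$, bounded increasing functions are positively correlated. The conditional law of $\lambda$ given its first $r$ rows is stochastically increasing in those rows.*

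*(iii) If $a\le a'$ coordinatewise, then $s_\mu(a')/s_\mu(a)$ is increasing in $\mu$, and $\mathbf P_a\le_{st}\mathbf P_{a'}$.*

*Proof.* We use two consequences of the four functions theorem [AD], for probability measures on a finite distributive lattice.

- Holley's inequality: if $P(S)P'(T)\le P(S\wedge T)P'(S\vee T)$ for all $S,T$, then $P\le_{st}P'$.
- The FKG inequality: if this condition holds with $P'=P$, then increasing functions are positively correlated.

Truncating $\lambda_1$ reduces our statements to finite lattices.

Tableaux are characterized by $T_{i+1}^l\le T_i^{l-1}\le T_i^l$ and $T^0=0$, so they form a distributive lattice. The function $\log a^T$ is linear in $T$. By (2.1) and the concavity of the logarithm, $d_\lambda d_\mu\le d_{\lambda\wedge\mu}d_{\lambda\vee\mu}$. Applying the two inequalities to the weights $a^T$ and $d_{\operatorname{sh}T}\,a^T$ gives (i) and (ii).

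For (iii), by symmetry it suffices to change $a_1$ alone. The ratio is then the expectation of $(a_1'/a_1)^{T_1^1}$ under the law in (i), so it is increasing. The stochastic inequality follows from (ii). ∎

Fix an integer $k\ge0$. For $x\ge0$ and $\mu$ with at most $m$ rows, set
$$\Pi(\mu)=\mathbf 1_{\mu_1\le k}\prod_{i\ge1}\Big(1-\frac{\mu_i}{k+i}\Big),\qquad B_x(\mu)=\frac{s_{(k,\mu)}(x,a)}{s_\mu(a)} .$$
By (2.1),
$$d_{(k,\mu)}=d_\mu\Pi(\mu)/k!. \tag{2.2}$$
The next lemma bounds the repulsion exerted by the top row from both sides.

**Lemma 2.2.** *The function $B_x$ is decreasing. If $x\ge\max_i a_i$, then $B_x/\Pi$ is increasing on $\{\mu_1\le k\}$.*

*Proof.* Give weight $x$ to a letter $0$. In a tableau of shape $(k,\mu)$ on $\{0,\dots,m\}$, the rows below the first form a tableau $T$ of shape $\mu$ on $\{1,\dots,m\}$. A top row is compatible with $T$ exactly when, for each $l$, it has at least $T_1^l$ entries smaller than $l$. The total weight of compatible top rows therefore decreases in $T$. Its expectation under the law of Lemma 2.1(i) is $B_x(\mu)$. This proves the first claim.

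For the second, we may assume by continuity and symmetry that $a_0:=x>a_1>\dots>a_m$. Put $\ell_0=k+m$, $\ell_i=\mu_i+m-i$ and $h_i=\ell_0-\ell_i$. Factor $a_j^{\ell_0}$ out of column $j$, and subtract consecutive columns:
$$\det[a_j^{\ell_i}]_{i,j=0}^m=\prod_{j=0}^ma_j^{\ell_0}\cdot\det\Big[h_i\int_{a_j}^{a_{j-1}}u^{\ell_i-\ell_0-1}du\Big]_{i,j=1}^m .$$
Now $\prod_{i\ge1}h_i=\Pi(\mu)(k+m)!/k!$ and $\det[u_j^{\ell_i}]_{i,j=1}^m=\Delta(u)s_\mu(u)$. Hence
$$s_{(k,\mu)}(x,a)=\Pi(\mu)\int s_\mu(u)\,\omega(du),$$
where $\omega$ is a positive measure on $\prod_j[a_j,a_{j-1}]$ that does not depend on $\mu$. Divide by $s_\mu(a)$ and apply Lemma 2.1(iii). ∎

From now on $a_1\ge\dots\ge a_m$. We first separate the rows.

**Proposition 2.1.** *Let $r\le m$ and $\mathbf k=(k_1\ge\dots\ge k_r\ge0)$. There is a decreasing function $Q_{\mathbf k}\ge0$ such that*
$$\mathbf P_a(\mathbf k,\mu)=Q_{\mathbf k}(\mu)\,\mathbf P_{a^{(r+1)}}(\mu). \tag{2.3}$$
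*In particular, given the first $r$ rows, the remaining diagram is stochastically dominated by $\mathbf P_{a^{(r+1)}}$. Furthermore,*
$$\mathbf P_a(\lambda_j\ge k_j,\ j\le r)\le\prod_{j=1}^r\mathbf P_{a^{(j)}}(\lambda_1\ge k_j), \tag{2.4}$$
$$\mathbf P_a(\lambda_j=k_j,\ j\le r)\ge(k_1+1)^{-r(r-1)}\prod_{j=1}^r\mathbf P_{a^{(j)}}(\lambda_1=k_j). \tag{2.5}$$

*Proof.* For $r=1$, (2.3) holds with $Q_k=e^{-a_1}\Pi B_{a_1}/k!$, where $B$ is formed from $a^{(2)}$. By Lemma 2.2, $Q_k$ is decreasing and $Q_k/\Pi^2$ is increasing on $\{\mu_1\le k\}$. Iteration gives (2.3), and Lemma 2.1(ii) gives the domination. For an increasing event $F$, it follows that
$$\mathbf P_a\big(\lambda_1\ge k_1,\ (\lambda_2,\lambda_3,\dots)\in F\big)\le\mathbf P_a(\lambda_1\ge k_1)\,\mathbf P_{a^{(2)}}(F).$$
This gives (2.4) by induction.

Let $\mu_1\le k$ and $\mu'=(\mu_2,\mu_3,\dots)\subset\mu$. Then
$$\frac{\Pi(\mu)}{\Pi(\mu')}=\prod_i\frac{k+i-\mu_i}{k+i-\mu_{i+1}}\ge\prod_i\frac{k+1-\mu_i}{k+1-\mu_{i+1}}\ge\frac1{k+1}.$$
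Hence $Q_k(\mu)\ge(k+1)^{-2}Q_k(\mu')$. Applying this $r-1$ times,
$$Q_{k_1}(k_2,\dots,k_r,\eta)\ge(k_1+1)^{-2(r-1)}Q_{k_1}(\eta).$$
Condition $\mathbf P_{a^{(2)}}$ on its first rows being $k_2,\dots,k_r$. The remaining diagram $\eta$ is dominated by $\mathbf P_{a^{(r+1)}}$. It is therefore dominated by $\mathbf P_{a^{(2)}}$, by Lemma 2.1(iii) with some coordinates tending to zero. So the conditional mean of $Q_{k_1}(\eta)$ is at least $\mathbf E_{a^{(2)}}Q_{k_1}=\mathbf P_a(\lambda_1=k_1)$. Thus
$$\mathbf P_a(\lambda_j=k_j,\ j\le r)\ge(k_1+1)^{-2(r-1)}\,\mathbf P_a(\lambda_1=k_1)\,\mathbf P_{a^{(2)}}(\lambda_j=k_{j+1},\ j<r),$$
and (2.5) follows by induction. ∎

Next we estimate one row. For $z>a_1$, let
$$S(z)=\sum_i\frac{a_i}{z-a_i},\qquad g(z)=z+S(z),\qquad \gamma_a=\min g,\qquad \psi_a(t)=\int_{a_1}^\infty(t-g(z))_+\frac{dz}z .$$
The function $g$ is strictly convex and tends to infinity at both ends. Also $S\le-zS'\le S(1+S)$.

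**Proposition 2.2.** *For every integer $k\ge0$,*
$$\mathbf P_a(\lambda_1\ge k)\le e^{-\psi_a(k)}. \tag{2.6}$$
*If $k\ge\gamma_a$, then*
$$\mathbf P_a(\lambda_1\le k)\ge\varepsilon_k:=\frac1{2(k+2)^2},\qquad \mathbf P_a(\lambda_1=k)\ge\frac{e^{-\psi_a(k)}}{16(k+2)^7}. \tag{2.7}$$

*Proof. Step 1: an enlarged word.* Let $x\ge0$ and $w>\max(x,a_1)$. Add a letter $0$ of intensity $a_0=x$ to the Poisson word. Then append the block $0^{G_0}1^{G_1}\cdots m^{G_m}$, where the $G_i$ are independent with $\mathbb P(G_i\ge l)=(a_i/w)^l$. Row insertion of a weakly increasing block adds a horizontal strip, and is the bijection behind Pieri's rule. The diagram therefore has law
$$\mathbf P^{x,w}(\lambda)=e^{-|a|-x}\prod_{i=0}^m\Big(1-\frac{a_i}w\Big)\,s_\lambda(x,a)\sum_{\eta\prec\lambda}w^{|\eta|-|\lambda|}d_\eta,$$
where $\eta\prec\lambda$ means that $\lambda/\eta$ is a horizontal strip. We allow $w=\infty$, meaning that no block is appended. Removing the block or the letter $0$ cannot increase $\lambda_1$.

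If $\eta\prec(k,\mu)$, then $\mu\prec\eta$. The branching rule and Pieri's rule thus give, for $x>a_1$ and $w<\infty$,
$$s_{(k,\mu)}(x,a)\le\frac{x^ks_\mu(a)}{\prod_{i\ge1}(1-a_i/x)},\qquad \sum_{\eta\prec(k,\mu)}w^{|\eta|-k-|\mu|}d_\eta\le w^{-k}e^wd_\mu . \tag{2.8}$$
Let $\phi_k(z)=z^ke^{-z}\prod_{i\ge1}(1-a_i/z)^{-1}$, so that $z\phi_k'/\phi_k=k-g$. For $a_1<x<w<\infty$, the two bounds (2.8) yield
$$\mathbf P^{x,w}(l,\mu)\le(1-x/w)\frac{\phi_l(x)}{\phi_l(w)}\mathbf P_a(\mu).$$
Summing over $\mu$ and $l\ge k$,
$$\mathbf P^{x,w}(\lambda_1\ge k)\le\frac{\phi_k(x)}{\phi_k(w)}=\exp\Big(-\int_x^w(k-g(z))\frac{dz}z\Big). \tag{2.9}$$
For $k\le\gamma_a$, (2.6) is trivial. For $k\ge\gamma_a$, let $z_-\le z_+$ be the solutions of $g=k$. When they are distinct, taking $(x,w)=(z_-,z_+)$ proves (2.6).

*Step 2: the event $\{\lambda_1\le k\}$.* Let $z_-'<z_+'$ be the solutions of $g=k+1$. Between them, $|zg'|\le(k+1)(k+2)$. Hence the integral of $(k+1-g)\,dz/z$ over either $[z_-',z_-]$ or $[z_+,z_+']$ is at least $1/(2(k+1)(k+2))$. Apply (2.9) with $k+1$ to these two intervals, and use $1-e^{-u}\ge u/(1+u)$:
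$$\mathbf P^{z_+,\infty}(\lambda_1\le k)\ge\varepsilon_k,\qquad \mathbf P^{0,z_-}(\lambda_1\le k)\ge\varepsilon_k. \tag{2.10}$$
This implies the first part of (2.7).

*Step 3: factorization.* Put $\alpha=\mathbf E_a\Pi/k!$ and $\beta=\mathbf E_aB_0$. Both $\Pi$ and $B_0$ are decreasing, so
$$\mathbf P_a(\lambda_1=k)=\mathbf E_a[\Pi B_0]/k!\ge\alpha\beta. \tag{2.11}$$
Using the bounds (2.8) one at a time gives, for $x,w>a_1$,
$$\mathbf P^{x,\infty}(\lambda_1=k)\le\alpha\phi_k(x),\qquad \mathbf P^{0,w}(\lambda_1=k)\le\beta/\phi_k(w). \tag{2.12}$$

*Step 4: a lower bound on $\alpha$.* Inserting one letter raises $\lambda_1$ by at most one. Differentiating in the Poisson intensity therefore gives
$$-\partial_x\mathbf P^{x,\infty}(\lambda_1\le k)\le\mathbf P^{x,\infty}(\lambda_1=k).$$
Also $\mathbf P^{x,\infty}(\lambda_1\le k)\to0$ as $x\to\infty$. The function $\phi_k$ decreases on $[z_+,\infty)$, and $\phi_k\le-(k+1)\phi_k'$ on $[k+1,\infty)$. By (2.10) and (2.12),
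$$\varepsilon_k\le\alpha\int_{z_+}^\infty\phi_k(x)\,dx\le2(k+1)\,\alpha\,\phi_k(z_+).$$

*Step 5: a lower bound on $\beta$.* If $\mathbb P(G\ge l)=q^l$ and $F$ is bounded, then
$$\partial_q\mathbb EF(G)=(1-q)^{-1}\,\mathbb E\big[(G+1)(F(G+1)-F(G))\big].$$
On $\{\lambda_1=k\}$, every $G_i$ is at most $k$. Consequently,
$$w\,\partial_w\mathbf P^{0,w}(\lambda_1\le k)\le(k+1)S(w)\,\mathbf P^{0,w}(\lambda_1=k).$$
Since $\mathbf P^{0,w}(\lambda_1\le k)\to0$ as $w\downarrow a_1$,
$$\varepsilon_k\le(k+1)\beta\int_{a_1}^{z_-}\frac{S(w)}{w\phi_k(w)}\,dw\le\frac{2(k+1)^2\beta}{\phi_k(z_-)} .$$
For the last inequality, split the interval in two. Where $S\ge k+1$, we have $S\le(k+1)(g-k)$, so the integrand is at most $(k+1)(1/\phi_k)'$. Where $S<k+1$, it is at most $-S'/\phi_k(z_-)$.

Insert the bounds on $\alpha$ and $\beta$ in (2.11), and use $\phi_k(z_-)/\phi_k(z_+)=e^{-\psi_a(k)}$. ∎

To return to words of fixed length, we must prescribe the number of boxes below row $r$. Let
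$$Y=\sum_{i>r}\lambda_i,\quad \bar a=\sum_{i>r}a_i,\quad L=\log(n+2),\quad A=12(r+1)^2,\quad M_a=\big(\sqrt{\bar a}-A\sqrt L\big)_+^2 .$$

**Lemma 2.3.** *Let $n\ge k_1\ge\dots\ge k_r$ be integers with $k_j\ge\gamma_{a^{(j)}}$. Let $M\in\{0,\dots,n\}$ satisfy $M_a-1\le M\le M_a$. Then*
$$\mathbf P_a(Y=M\mid\lambda_j=k_j,\ j\le r)\ge e^{-Cr^4L}.$$

*Proof.* We may assume $\bar a>0$. Denote the conditional law by $\mathbf P'$. We first show that
$$\mathbf P'(Y<M_a)\le1/2. \tag{2.13}$$
This is trivial unless $\bar a>A^2L$, which we assume while proving it. Lemma 2.1(ii), the domination in Proposition 2.1, and (2.7) give
$$\mathbf P'(Y<M_a)\le\frac{\mathbf P_a(Y<M_a)}{\mathbf P_a(\lambda_j\le k_j,\ j\le r)}\le\frac{\mathbf P_a(Y<M_a)}{\prod_j\varepsilon_{k_j}}\le e^{3rL}\,\mathbf P_a(Y<M_a).$$
By Lemma 2.1(iii), the last probability can only increase if $a_1,\dots,a_r$ are lowered to $a_{r+1}$. Make this change, so that $|a|=\bar a+ra_1\le(r+1)\bar a$. Put $h=A\sqrt{\bar aL}/(r+1)$. Then
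$$h\le\bar a,\qquad h^2\ge144(r+1)L|a|,\qquad M_a\le\bar a-(r+1)h .$$
Since $Y\ge|\lambda|-r\lambda_1$, the event $Y<M_a$ forces $|\lambda|<|a|-h$ or $\lambda_1>a_1+h$. The first alternative has probability at most $e^{-h^2/(2|a|)}$, as $|\lambda|$ is Poisson. For $h/4\le u\le h/2$, we have
$$g(a_1+u)\le a_1+u+|a|/u\le a_1+3h/4,$$
so $\psi_a(a_1+h)\ge h^2/(32|a|)$. By (2.6), $\mathbf P_a(Y<M_a)\le2e^{-4(r+1)L}$. This proves (2.13).

By (2.3), $\mathbf P'(Y=l)=\pi_{\bar a}(l)q(l)$, where $q(l)$ is proportional to the mean of $Q_{\mathbf k}$ for a word of length $l$ on the letters $i>r$. So $q$ is decreasing, and (2.13) gives $q(M)\ge1/2$. Finally, Stirling's bound and $\log u\le u-1$ give
$$\pi_{\bar a}(M)\ge\frac{e^{-(\bar a-M)^2/\bar a}}{e\sqrt{M+1}},\qquad \frac{(\bar a-M)^2}{\bar a}\le4(\sqrt{\bar a}-\sqrt M)^2\le4(A\sqrt L+1)^2.\qquad∎$$

*Proof of Theorem 1.1.* Let $F=\{\lambda_j\ge t_j,\ j\le r\}$. A change of variables gives $\Psi(\theta,t)=\sum_j\psi_{\theta p^{(j)}}(t_j)$. By (2.4) and (2.6),
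$$\pi_\theta(n)\,\mathbb P_n(F)\le\mathbf P_{\theta p}(F)\le e^{-\Psi(\theta,t)}.$$
Since
$$e^{-H(\theta)}/(e\sqrt n)\le\pi_\theta(n)\le e^{-H(\theta)}, \tag{2.14}$$
the upper bound in (1.2) follows. A Poisson variable of mean $n$ is at least $n$ with probability at least $1/2$. Hence also $\mathbb P_n(F)\le2\mathbf P_{np}(F)\le2e^{-\Psi(n,t)}$.

For the lower bound, write $\gamma_j(\theta)=\gamma_{\theta p^{(j)}}$. These functions increase continuously from $0$ to $\infty$, and $\gamma_1\ge\dots\ge\gamma_r$. Consider the $r+1$ right-continuous step functions
$$\max(t_j,\lfloor\gamma_j(\theta)\rfloor+1)\quad(1\le j\le r),\qquad \lfloor M_{\theta p}\rfloor .$$
Their jumps have size one, and their sum equals $\sum t_j\le n$ for small $\theta$. Let $\theta$ be the first value at which the sum exceeds $n$. Starting from the left limits at $\theta$, perform the jumps one at a time in the listed order, and stop when the sum is $n$.

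This produces integers $k_1\ge\dots\ge k_r$ and $M$, with sum $n$, which satisfy the hypotheses of Lemma 2.3 for $a=\theta p$. For each $j$, either $k_j=t_j$ or $t_j<k_j\le\gamma_j(\theta)+1$.

In the second case, $1\le\gamma_j\le|a^{(j)}|+2|a^{(j)}|^{1/2}$, so $|a^{(j)}|\ge1/6$. For the parameters $a^{(j)}$, the solutions of $g=k_j$ satisfy $z_+\le k_j$ and $z_-\ge|a^{(j)}|/k_j$. Since $k_j-g\le1$,
$$\psi_{a^{(j)}}(k_j)\le\log(z_+/z_-)\le\log(6n^2).$$
Thus $\Psi(\theta,\mathbf k)\le\Psi(\theta,t)+r\log(6n^2)$. Combining (2.5), (2.7), Lemma 2.3 and (2.14),
$$\mathbb P_n(F)\ge\frac{\mathbf P_{\theta p}(\lambda_j=k_j,\ j\le r;\ Y=M)}{\pi_\theta(n)}\ge e^{-Cr^4L-\Psi(\theta,t)+H(\theta)}\ge e^{-Cr^4L-\mathcal I(t)}.$$

It remains to prove (1.3). As $\Psi$ decreases in $\theta$ and $H\ge H(n)=0$, only $\theta\le n$ matters in the supremum. For such $\theta$,
$$-\partial_\theta(\Psi-H)\le\sum_j\Big(\frac{t_j}\theta-p_j\Big)_+-\frac{n-\theta}\theta\le\frac{D-(n-\theta)/2}\theta .$$
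The right side is positive only for $\theta>n-2D\ge n/2$. Its integral over $[n-2D,n]$ is at most $2D^2/n$. ∎

## 3. Proof of Theorem 1.2

Consider the Laguerre ensemble on $\mathbb R_+^m$, with density proportional to $\Delta(x)^2\prod_ix_i^ke^{-x_i}$. By [TW, Theorem 3], for uniform letters,
$$\mathbb P(\min_ix_i\ge t)=e^{-mt}\sum_N\mathbb P_N(R_1\le k)\frac{(mt)^N}{N!}.$$
Define the polynomial
$$Z(\tau)=\sum_NZ_N\tau^N=\int_{\mathbb R_+^m}\Delta(s)^2\prod_i(s_i+\tau)^ke^{-ms_i}\,ds .$$
The substitution $t=m\tau$, $x_i=m(s_i+\tau)$ gives
$$\mathbb P_n(R_1\le k)=\frac{n!\,Z_n}{m^{2n}Z(0)},\qquad \frac{Z(\tau)}{Z(0)}=e^{m^2\tau}\,\mathbf P_{(m\tau,\dots,m\tau)}(\lambda_1\le k). \tag{3.1}$$

Let $\kappa=k/m$. For $a=(m\tau_*,\dots,m\tau_*)$, we have $\gamma_a=m(\tau_*+2\sqrt{\tau_*})=k$. So (2.7) and (3.1) give
$$\log Z(0)=\log Z(\tau_*)-m^2\tau_*+O(\log n).$$
The hypothesis on $k$ says that $\tau_*\le n/m^2<\kappa$. Choose the point of the curve (1.4) at which $\nu=n/m^2$. By (3.1), Stirling's formula and Lemma A.1 of the Appendix,
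$$\frac1{m^2}\log\mathbb P_n(R_1\le k)=\nu\log\frac\nu\tau-\nu+\tau_*+\mathcal E(\tau_*)-\mathcal E(\tau)+O\Big(\frac{\log n}m\Big),$$
where $\mathcal E'(\tau)=-\nu/\tau$ and the implied constant is absolute. The main term vanishes at $\sigma_*$, and its differential along the curve is $\log(\nu/\tau)\,d\nu$. It therefore equals $-\mathcal K(\kappa,n/m^2)$. ∎

## 4. Proof of Corollary 1.1 and Corollary 1.2

We use the following standard reduction, as in [HM]. A sequence $X$ in $\mathcal L^r$ satisfies the LDP with speed $b$ and good rate function $I_c^{(r)}$ provided that:

- (a) $b^{-1}\log\mathbb P(X\ge x)\to-\sum_jI_c(x_j)$ for all $x\in\mathcal L^r$ with $x_r>0$;
- (b) $b^{-1}\log\mathbb P(X_r\le x)\to-\infty$ for all $x<2$.

Indeed, these give exponential tightness and the local upper bounds. For $x_1>\dots>x_r>2$ and small $\delta>0$, the box $\prod_j[x_j,x_j+\delta)$ has probability at least $\mathbb P(X\ge x)-\sum_j\mathbb P(X\ge x+\delta e_j)$. The sum is negligible, because $I_c$ is strictly increasing on $[2,\infty)$. The remaining local lower bounds follow by continuity.

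*Proof of Corollary 1.1.* By passing to subsequences, we may assume that either $m\le n^{1/7}$ or $m/\log n\to\infty$. The first case is covered by the two results of [HM] recalled in Section 1, once we know that $K=K_0$. That identity follows by comparing those results with the second case at $m=\lfloor n^{1/7}\rfloor$. So assume $m/\log n\to\infty$, and put $c_n=m/\sqrt n$.

*Right deviations.* Let $t_j=\lceil n/m+x_j\sqrt n\rceil$. The substitution $z=1/m+u/\sqrt n$ gives
$$\frac{\Psi(n,t)}b=\max(1,c_n)\sum_j\int_0^\infty\Big(x_j+o(1)-u-\frac{m-j+1}{mu}\Big)_+\frac{du}{1+c_nu}\longrightarrow\sum_jI_c(x_j).$$
Since $D=O(\sqrt n)$ and $\log n=o(b)$, Theorem 1.1 gives (a).

*Left deviations of the top row.* Write $\mathbb P_{n,m}$ for the uniform model. We claim that, for integers $k$ with $(k-n/m)/\sqrt n\to x\in(0,2)$,
$$b^{-2}\log\mathbb P_{n,m}(R_r\le k)\to-K_c(x)<0. \tag{4.1}$$
First let $r=1$ and $m\le n^{2/3}$. The error in Theorem 1.2 is then $o(b^2)$. Put $\kappa=k/m$ and $\nu_0=n/m^2$. For $0<c<\infty$, (4.1) follows from (1.5) and the continuity of $\mathcal K$.

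If $c=0$, then $\kappa\to\infty$ and $(\kappa-\nu_0)/\sqrt\kappa\to x$. Set $\sigma=u/\sqrt\kappa$. By (1.4) and (1.5), locally uniformly in $u>0$,
$$(\kappa-\nu)/\sqrt\kappa\to u+u^3,\qquad \sqrt\kappa\log(\tau/\nu)\to(1-u^2)^2/u .$$
The endpoint $\sigma_*$ corresponds to $u\to1$. Hence, with $v+v^3=x$,
$$\mathcal K(\kappa,\nu_0)\to\int_v^1\frac{(1-u^2)^2}u(1+3u^2)\,du=K_0(x).$$

If $c=\infty$, then $\kappa\to0$ and $\nu_0/\kappa^2\to x^{-2}$. Set $\sigma=1-\kappa u$. Then $\nu/\kappa^2\to u-1/4$ and $\tau/\kappa^2\to u^2$ locally uniformly, and $\sigma_*$ corresponds to $u\to1/2$. Hence
$$\frac{\mathcal K(\kappa,\nu_0)}{\nu_0}\to x^2\int_{1/2}^{1/4+x^{-2}}\log\frac{u^2}{u-1/4}\,du=K_\infty(x).$$

Now let $r=1$ and $m>n^{2/3}$. The coupling theorem of O'Donnell and Wright [OW, Section 1.2] states that if $p'$ majorizes $p$, the two diagrams can be coupled so that the one for $p'$ majorizes the other. Let $L_n$ be the length of the longest increasing subsequence of a uniform permutation. The coupling, and random tie-breaking, give
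$$\mathbb P_{n,\lfloor n^{2/3}\rfloor}(R_1\le k)\le\mathbb P_{n,m}(R_1\le k)\le\mathbb P(L_n\le k).$$
By [DZ, Theorem 1], $n^{-1}\log\mathbb P(L_n<x\sqrt n)\to-K_\infty(x)$ for $0<x<2$. As $K_\infty$ is continuous, this completes the proof of (4.1) for $r=1$.

*Left deviations of the other rows.* The lower bound in (4.1) follows from $R_r\le R_1$. We prove the upper bound by induction on $r$. Separating the top row of a tableau gives
$$f^{(j,\mu)}\le\binom njf^\mu,\qquad s_{(j,\mu)}(1^m)\le\binom{j+m-1}js_\mu(1^{m-1}).$$
Therefore
$$\mathbb P_{n,m}(R_r\le k)\le\sum_jw_j\,\mathbb P_{n-j,m-1}(R_{r-1}\le k),\qquad w_j=\binom nj\frac{(m-1)^{n-j}}{m^n}\binom{j+m-1}j .$$
With $h=mb/n$, the negative binomial series gives
$$\binom{j+m-1}j\le(1+h)^j(1+1/h)^m\le(1+h)^j(n+1)^b .$$
So, for $\Lambda\ge0$ and $u=\Lambda b/\sqrt n$,
$$\sum_jw_je^{u(j-n/m)}\le(n+1)^b\exp\Big(\frac nm(e^u-1-u)+be^u\Big)\le(n+1)^b\exp\big((\Lambda^2+1)e^\Lambda b\big).$$
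Taking $\Lambda=0$ shows that $\sum_jw_j\le e^{o(b^2)}$. Now let $\Lambda\to\infty$ so slowly that the right side remains $e^{o(b^2)}$, and put $j_0=\lfloor n/m+b\sqrt{n/\Lambda}\rfloor$. Splitting the sum at $j_0$ and using monotonicity in the word length,
$$\mathbb P_{n,m}(R_r\le k)\le e^{o(b^2)}\Big(\mathbb P_{n-j_0,m-1}(R_{r-1}\le k)+e^{-\sqrt\Lambda\,b^2}\Big).$$
Here $n-j_0\sim n$ and $(n-j_0)/(m-1)=n/m+o(\sqrt n)$. The induction hypothesis applies and proves (4.1).

Statement (b) follows from (4.1), which proves (i). The event in (ii) contains $\{\xi_1\le x_r\}$ and is contained in $\{\xi_r\le x_r\}$, so (4.1) also proves (ii). ∎

*Proof of Corollary 1.2.* Let $N_0=nkp_1$ and $t_j=\lceil np_1+x_j\sqrt{N_0}\rceil$. For $z=p_1+u\sqrt{kp_1/n}$ and $j\le k$,
$$nz+\sum_{i\ge j}\frac{p_i}{z-p_i}=np_1+\sqrt{N_0}\Big(u+\frac{k-j+1}{ku}+e_n(u)\Big), \tag{4.2}$$
where
$$\delta_n\min(1,1/u)\le e_n(u)\le\delta_n\max(1,1/u),\qquad \sqrt{N_0}\,\frac{dz}z=\frac{k\,du}{1+u\sqrt{k/(np_1)}} .$$
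Under (1.6), it follows that $\Psi(n,t)/k\to\sum_jI_0(x_j)$. The bound $2e^{-\Psi(n,t)}$ gives the upper bound in (a).

The letters $1,\dots,k$ form a uniform word whose length $N$ is binomial with mean $N_0$. Its insertion tableau is the restriction of the full insertion tableau to these letters, so its diagram is contained in the full diagram. Put $N'=\lfloor N_0-k^{3/4}\sqrt{N_0}\rfloor$. Then
$$\mathbb P(N<N')\le e^{-k^{3/2}/2},\qquad N'\sim N_0,\qquad k=o(\sqrt{N'}),\qquad N'/k=np_1+o(\sqrt{N_0}).$$
Corollary 1.1(i), applied to $(N',k)$, now gives (b) and the lower bound in (a).

Conversely, suppose that $\delta_n\ge\delta>0$ along a subsequence. Choose $x$ with
$$2<x<\min_{u>0}\big(u+1/u+\delta\min(1,1/u)\big).$$
For $r=1$ and $x_1=x$, (4.2) gives $\Psi(n,t)=0$ for large $n$ in the subsequence. By (1.2) and (1.3), $\mathbb P_n(R_1\ge t_1)\ge n^{-C}$ for such $n$. If $k/\log n\to\infty$, this contradicts the LDP, since $I_0(x)>0$. ∎

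## Appendix: The Laguerre ensemble with a wall

**Lemma A.1.** *In the setting of Section 3, there is a function $\mathcal E$ on $[\tau_*,\infty)$ such that, along the curve (1.4),*
$$\mathcal E'(\tau)=-\nu/\tau,\qquad |\log Z(\tau)+m^2\mathcal E(\tau)|\le Cm\log n .$$
*At the point where $\nu=n/m^2$, the same estimate holds with $Z_n\tau^n$ in place of $Z(\tau)$.*

*Proof. The equilibrium measure.* Put
$$V(s)=s-\kappa\log(s+\tau),\qquad \ell=4(1+y),\qquad q=\frac{1-\sigma}{1+\sigma}.$$
Then $q^2=\tau/(\tau+\ell)$ and $4\le\ell\le16n$. The condition $\sigma\le\sigma_*$ is equivalent to $\kappa q\le\tau$. Define $G$ by
$$2G(z)=V'(z)-\sqrt{1-\ell/z}\,\Big(1-\frac{\kappa q}{z+\tau}\Big).$$
The pole at $-\tau$ cancels, so $G$ is analytic off $[0,\ell]$. Also $G(z)\sim1/z$ at infinity. By Stieltjes inversion, $G(z)=\int\rho(s)(z-s)^{-1}ds$ for the probability density
$$\rho(s)=\frac1{2\pi}\sqrt{\frac{\ell-s}s}\Big(1-\frac{\kappa q}{s+\tau}\Big)\le\frac1{2\pi}\sqrt{\frac\ell s},\qquad0<s<\ell. \tag{A.1}$$
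Evaluating $G$ at $-\tau$,
$$\kappa\tau\int\frac{\rho(s)}{s+\tau}\,ds=\kappa(1-\sigma)(1+y)-\frac{y^2}\sigma=\nu. \tag{A.2}$$

Let $U(s)=\int\log|s-s'|\rho(s')\,ds'$ and $W=V-2U$. The formula for $G$ shows that $W$ equals a constant $W_0$ on $[0,\ell]$ and increases afterwards, with $W'\ge1/3$ for $s\ge2\ell+2\kappa$. By the variational characterization of equilibrium measures [ST, Chapter I], $\rho$ minimizes
$$\int V\,d\mu-\iint\log|s-s'|\,d\mu\,d\mu$$
over probability measures on $\mathbb R_+$. Let $\mathcal E(\tau)=W_0+\int U\rho$ be the minimum.

By minimality, $\mathcal E(\tau')-\mathcal E(\tau)$ lies between the integrals of $V_{\tau'}-V_\tau$ against $\rho_{\tau'}$ and against $\rho_\tau$. With (A.2), this gives $\mathcal E'=-\nu/\tau$.

*Upper bound.* Let $\epsilon=n^{-3}$ and $U_\epsilon(s)=\int\log|s-s'+\mathrm i\epsilon|\,\rho(s')\,ds'$. By (A.1) and scaling,
$$0\le U_\epsilon-U\le C\sqrt{\ell\epsilon}\le C/m\qquad\text{on }\mathbb R.$$
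In particular, $|U|\le C\log n$ on $[0,\ell]$.

The kernel $\log|s-s'+\mathrm i\epsilon|$ is negative semidefinite on signed measures of mass zero, its Fourier transform being $-\pi e^{-\epsilon|\zeta|}/|\zeta|$ away from the origin. Applying this to $\sum_i\delta_{s_i}-m\rho$ gives
$$\log\Delta(s)^2\le2m\sum_iU(s_i)-m^2\int U\rho+Cm\log n .$$
Since $\int_0^\infty e^{-m(W-W_0)}ds\le2\ell+2\kappa+3\le Cn$, integration yields
$$Z_n\tau^n\le Z(\tau)\le e^{-m^2\mathcal E(\tau)+Cm\log n}.$$

*Lower bound.* For $u\in[0,1]$, let $s_i$ be the quantile of $\rho$ of order $(i-1+u)/m$. By (A.2), the average over $u$ of $k\sum_i\tau/(s_i+\tau)$ is $m^2\nu$. By continuity, we can fix $u$ so that
$$k\sum_i\frac\tau{s_i+\tau}=m^2\nu. \tag{A.3}$$
On $[0,\ell]$, the function $V=2U+W_0$ is convex and has oscillation at most $C\log n$. Its total variation is thus at most $C\log n$, and
$$\sum_iV(s_i)\le m\int V\rho+C\log n. \tag{A.4}$$
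Divide $[0,\ell]$ into $m$ consecutive cells of $\rho$-mass $1/m$, so that $s_i$ lies in the $i$th cell. For $2\le i<j\le m-1$, points of cells $i$ and $j$ are at distance at most $s_{j+1}-s_{i-1}$. Since $\log(|s-s'|/\ell)\le0$,
$$m^2\Big(\int U\rho-\log\ell\Big)\le2\sum_{j-i\ge3}\log\frac{s_j-s_i}\ell .$$
By (A.1), $s_{i+1}-s_i\ge1/(m^2\ell)$. Including the pairs with $j-i\le2$ therefore gives
$$\log\Delta(s)^2\ge m^2\int U\rho-Cm\log n. \tag{A.5}$$

Restrict the integral defining $Z$ to the points $(s_i+\epsilon_i)_i$ with $0\le\epsilon_1\le\dots\le\epsilon_m\le1/m$. These displacements increase $\Delta^2$ and every coefficient of $\prod_i(s_i+w)^k$. So, coefficient by coefficient in $w$,
$$Z(w)\ge\frac{e^{-m}}{m^m\,m!}\,\Delta(s)^2e^{-m\sum s_i}\prod_i(s_i+w)^k .$$
At $w=\tau$, (A.4) and (A.5) show that the right side is at least $e^{-m^2\mathcal E(\tau)-Cm\log n}$. This is the lower bound on $Z(\tau)$.

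The proportion of that right side contributed by the term of degree $n$ is $\mathbb P(\Sigma=n)$, where $\Sigma$ is a sum of $km$ independent Bernoulli variables whose mean is given by (A.3). If the mean of such a sum is an integer, then it is a mode [Da]. So when $m^2\nu=n$, we have $\mathbb P(\Sigma=n)\ge1/(km+1)$. This gives the lower bound on $Z_n\tau^n$. ∎
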